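\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools,geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Hom}{\operatorname{\bf Hom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\silt}{\textrm{{\bf silt}-}}
\newcommand{\tilt}{\textrm{{\bf tilt}-}}
\newcommand{\tsilt}{\textrm{{\bf t-silt}-}}
\newcommand{\proj}{\textrm{{\bf proj}-}}
\newcommand{\sbb}[1]{[\![#1]\!]}
\newcommand{\mm}{m_\bullet}
\newcommand{\cc}{c_\bullet}
\newcommand{\tb}{t_\bullet}
\newcommand{\rr}{\mathfrak r}
\newcommand{\GammaTw}{\Gamma_{\rm tw}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{mainthm}{Theorem}
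\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}
\newtheorem*{setup}{Set-up}

\title{Multiplicity-independence of silting posets by substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Eisele's theorem that generalised weighted surface
algebras which differ only in their multiplicities lift to a common ring, and
hence have isomorphic silting posets, if the multiplicities are large enough.
We define the ring by inserting a central variable $X$ into the relations of the
algebra, and recover each choice of multiplicities by substituting a sum of
cycles for $X$. The argument works under weaker hypotheses than the original
one. We also deduce the bijections of tilting complexes for Brauer graph
algebras and for blocks of cyclic, dihedral and quaternion defect.
\end{abstract}

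\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The basic \emph{silting complexes} over a finite-dimensional algebra $A$ form a
poset $\silt A$, by work of Aihara and Iyama \cite{AI}. This poset can rarely be
computed, but one can sometimes show that it is constant along a family of
algebras. For two-term complexes over Brauer graph algebras, independence of the
multiplicities was shown in \cite{AAC} and explained by a general reduction
theorem in \cite{EJR}. Eisele \cite{Eis} treated complexes of arbitrary length
over the larger class of \emph{generalised weighted surface algebras}
$\Lambda(Q,f,\mm,\cc,\tb,\mathcal Z)$, which is modelled on \cite{ES} and
\cite{Lad}. His idea is to find one ring carrying several structures of a
$k\sbb X$-order, whose reductions modulo $X$ are the algebras to be compared.

The purpose of this article is to give a simpler proof of his general result
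\cite[Theorem~6.6]{Eis}. We prove it in the following form. The notation is
recalled in \S\ref{sec algebras}.

\begin{mainthm}[Common lifts and silting bijection]\label{thm main}
Let $k$ be a field, fix $Q,f,\cc,\tb,\mathcal Z$, and let $\mm^{(1)},\mm^{(2)}$ be
admissible multiplicity functions. Assume the following for $i\in\{1,2\}$ and all
$\alpha\in Q_1$.
\begin{enumerate}
\item If $t_{\bar\alpha}\equiv1$, then $m^{(i)}_\alpha n_\alpha\geq4$.
\item If $m^{(1)}_\alpha\neq m^{(2)}_\alpha$, then $m^{(i)}_\alpha\geq2$, and if
in addition $t_{\bar\alpha}\equiv1$, then $m^{(i)}_\alpha n_\alpha\geq5$.
\end{enumerate}
Then there is a ring $\Gamma$ with two structures
$\iota_1,\iota_2:k\sbb X\hookrightarrow Z(\Gamma)$ of a $k\sbb X$-order such that
\[
\Gamma/\iota_i(X)\Gamma\cong\Lambda_i:=\Lambda(Q,f,\mm^{(i)},\cc,\tb,\mathcal Z).
\]
The two reduction functors are bijective on isomorphism classes of pre-silting
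complexes, and they induce isomorphisms of posets
\[
\silt\Lambda_1\xleftarrow{\ \sim\ }\silt\Gamma=\tsilt\Gamma
\xrightarrow{\ \sim\ }\silt\Lambda_2 .
\]
\end{mainthm}

In \cite[Theorem~6.6]{Eis} all multiplicities are at least $2$. For
$t_{\bar\alpha}\equiv1$ it is assumed that $m^{(i)}_\alpha\geq e_\alpha+3/n_\alpha$
or $m^{(i)}_\alpha\geq e_\alpha+4/n_\alpha$, depending on $\mathcal Z$, where
$e_\alpha=2$ if $n_\alpha=1$ and $e_\alpha=1$ otherwise. Either bound gives
$m^{(i)}_\alpha n_\alpha\geq5$, so Theorem~\ref{thm main} contains that theorem.

The idea of the proof is that a multiplicity can be absorbed into a coefficient.
In a suitable monomial algebra, a sum $z$ of cycles is central, and multiplying a
path by $z$ winds it further around its cycle. Raising the multiplicities
therefore amounts to replacing the scalars $c_\alpha$ in the relations by
$zc_\alpha$. We define $\Gamma$ by writing $Xc_\alpha$ in their place. This ring
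does not involve $z$, and $\Gamma/(X-z)\Gamma$ is the desired algebra by
substitution. It remains to see that $X-z$ is not a zero-divisor, and for this it
is enough to multiply the relations by an arrow on either side.

The next two theorems contain Theorems A and B of \cite{Eis}. Condition (3) in the
first of them replaces the requirement there that no multiplicity be equal to $1$.

\begin{mainthm}[Brauer graph algebras]\label{thm bga}
Let $A_1,A_2$ be the Brauer graph algebras over a field $k$ with Brauer graph $G$
and multiplicities $\mm^{(1)},\mm^{(2)}$. Suppose that
\begin{enumerate}
\item $\operatorname{char}(k)=2$, or
\item $G$ is bipartite, or
\item $\mm^{(1)}$ and $\mm^{(2)}$ take the value $1$ at the same vertices.
\end{enumerate}
Then the isomorphism classes of pre-tilting complexes over $A_1$ and $A_2$
correspond under a bijection which restricts to a poset isomorphism
$\tilt A_1\cong\tilt A_2$.
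\end{mainthm}

\begin{mainthm}[Blocks]\label{thm blocks}
The same conclusion holds for blocks $A_1,A_2$ of finite groups over an
algebraically closed field of characteristic $p>0$ with
$|\IBr(A_1)|=|\IBr(A_2)|=l$, if their defect groups are both non-trivial cyclic,
or both dihedral of order at least $8$, or both (generalised) quaternion and
$l\neq2$.
\end{mainthm}

The results on derived Picard groups in \cite[\S8]{Eis} need further arguments and
are not considered here.

\subsection*{Relation to other work}
The strategy of a common lift is Eisele's, and if all multiplicities vary then our
ring is one of his pullbacks (Remark~\ref{rem pullback}). The simplification lies
in how the ring is obtained. In \cite{Eis} a separate pullback is built for each
multiplicity function. Its reduction is identified using a dimension formula,
perturbed presentations and a lifting criterion with auxiliary elements
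(Propositions 3.3, 3.4, 5.1 and 5.2 there), and the pullbacks are then shown to be
isomorphic (Proposition 5.3). Here Lemmas~\ref{lem zigzag} and~\ref{lem module} and
Proposition~\ref{prop lift} take the place of all these steps. The vanishing of
zigzags in Lemma~\ref{lem zigzag} is a known argument, found in \cite[\S7]{Lad} and
in \cite[Proposition~3.3]{Eis}. The orders in \S\ref{sec ribbon} are the ribbon
graph orders of \cite{GneR}.

The passage from orders to silting complexes, Proposition~\ref{prop silting}, is
also known. It originates with Rickard \cite{RicL}. It is proved for
$\tsilt\Gamma$ in \cite[\S6]{Eis}, and for $\silt\Gamma$, in much greater
generality, by Gnedin \cite{GneS} and Fushimi \cite{Fus}. These last two papers
use dg methods and take the ring $\Gamma$ as given. We include an elementary proof
of the case we need, so that no result of \cite{Eis,Fus,GneS} is used.

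\subsection*{Conventions}
We use right modules and compose paths from left to right. The field $k$ is
arbitrary unless stated otherwise. A \emph{$k\sbb X$-order} is a $k\sbb X$-algebra
which is free of finite rank as a module. A \emph{complete algebra} is a quotient
of $\widehat{kQ}\sbb X$ by a closed ideal, where $\widehat{kQ}$ is the completed
path algebra and $X$ is central. Its topology is defined by the ideal
$\rr=(X,Q_1)$. In a complete algebra, generated ideals and spans are understood to
be closed, and bases are topological bases.

\section{Preliminaries}

\subsection{Silting and tilting complexes}
For a ring $A$ and $T,U\in\mathcal K^b(\proj A)$, write $T\geq U$ if
$\Hom(T,U[i])=0$ for all $i>0$. The complex $T$ is \emph{pre-silting} if $T\geq T$,
and \emph{silting} if moreover $A\in\thick(T)$. Requiring $\Hom(T,T[i])=0$ for all
$i\neq0$ gives \emph{pre-tilting} and \emph{tilting} complexes. We write $\silt A$
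and $\tilt A$ for the sets of isomorphism classes of basic silting and tilting
complexes, ordered by $\geq$ (see \cite[Theorem~2.11]{AI}). If $A$ is a symmetric
$k$-algebra, then $\Hom(T,T[-i])$ is dual to $\Hom(T,T[i])$, so (pre-)silting and
(pre-)tilting mean the same.

Following \cite{Eis}, a pre-silting complex $T$ is \emph{torsion-silting} if every
$Y\in\mathcal D(A)$ with $\Hom(T,Y[i])=0$ for all $i$ satisfies
$H^*(Y)=H^*(Y)\rad(A)$. The basic ones form the set $\tsilt A$. Silting complexes
are torsion-silting, since for them such a $Y$ is zero.

\subsection{Recognising orders}
Call a central element $x\in\rr$ of a complete algebra $\Gamma$ a \emph{parameter}
on a $\Gamma$-module if it acts injectively with finite-dimensional cokernel. By the
snake lemma, a parameter on an ideal $N$ and on $\Gamma/N$ is a parameter on
$\Gamma$. Note that $x\Gamma$ is closed, being a continuous linear image of a
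linearly compact vector space.

\begin{lemma}\label{lem order}
If $x$ is a parameter on $\Gamma\neq0$, then $X\mapsto x$ defines an embedding
$k\sbb X\hookrightarrow Z(\Gamma)$ which makes $\Gamma$ a $k\sbb X$-order.
\end{lemma}

\begin{proof}
Power series in $x$ converge because $x\in\rr$. Write $\Gamma=V\oplus x\Gamma$ with
$\dim_kV<\infty$. By iteration every element has an expansion
$\sum_{j\geq0}x^jv_j$ with $v_j\in V$. The expansion is unique as $x$ acts
injectively.
\end{proof}

\section{Generalised weighted surface algebras}\label{sec algebras}

In this section we recall the algebras of \cite[\S3]{Eis} and present them as
quotients of a monomial algebra which does not depend on the multiplicities.

\begin{setup}
Let $Q$ be a finite quiver in which two arrows start and two arrows end at each
vertex. Write $\bar\alpha$ for the other arrow with the same source as $\alpha$. We
fix the following data.
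\begin{enumerate}
\item A permutation $f$ of $Q_1$ such that $f(\alpha)$ starts where $\alpha$ ends.
Put $g(\alpha)=\overline{f(\alpha)}$, and let $n_\alpha$ be the size of the
$g$-orbit of $\alpha$.
\item Scalars $c_\alpha\in k^\times$, constant on $g$-orbits.
\item Elements $t_\alpha=t_{\alpha,0}+t_{\alpha,1}\alpha$ with
$t_{\alpha,0}\in\{0,1\}$ and $t_{\alpha,1}\in k$ constant on $f$-orbits. Here
$t_{\alpha,0}=1$ requires $f^3(\alpha)=\alpha$, and $t_{\alpha,1}\neq0$ requires
$f(\alpha)=\alpha$. The notation $t_\alpha\equiv1$ means $t_{\alpha,0}=1$.
\item A set $\mathcal Z$ of \emph{zigzags}, that is, of paths of the form
$\alpha f(\alpha)g(f(\alpha))$ or $\alpha g(\alpha)f(g(\alpha))$.
\end{enumerate}
A \emph{multiplicity function} is a map $\mm:Q_1/\langle g\rangle\to\Z_{>0}$. It is
\emph{admissible} if $m_{\bar\alpha}n_{\bar\alpha}\geq2$ whenever $t_\alpha\equiv1$,
and $m_{\bar\alpha}n_{\bar\alpha}\geq3$ whenever $t_{\alpha,1}\neq0$. Admissibility
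is a standing assumption in \cite{Eis}.
\end{setup}

A \emph{$g$-path} is a vertex or a path $\alpha g(\alpha)\cdots g^j(\alpha)$ with
$j\geq0$, and \emph{$f$-paths} are defined likewise. A path which is neither contains
a zigzag. Let $B_\alpha(m)$ be the $g$-path of length $m_\alpha n_\alpha$ starting
with $\alpha$, and let $A_\alpha(m)$ be this cycle without its last arrow. We omit
$m$ when it is clear. Since $g(f^{-1}(\alpha))=\bar\alpha$, we have
\begin{equation}\label{eq AB}
B_{\bar\alpha}=A_{\bar\alpha}f^{-1}(\alpha),\qquad
B_\alpha=\alpha A_{g(\alpha)},\qquad
A_{\bar\alpha}t_\alpha=t_{\alpha,0}A_{\bar\alpha}+t_{\alpha,1}B_{\bar\alpha}.
\end{equation}

\begin{defi}
For admissible $\mm$ put
\[
\Lambda(m)=\Lambda(Q,f,\mm,\cc,\tb,\mathcal Z)=\widehat{kQ}\big/
\big(\alpha f(\alpha)-c_{\bar\alpha}A_{\bar\alpha}t_\alpha,\
c_\alpha B_\alpha-c_{\bar\alpha}B_{\bar\alpha},\ \mathcal Z\mid\alpha\in Q_1\big).
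\]
Let $P$ be the quotient of $\widehat{kQ}$ by all zigzags and all paths
$\alpha f(\alpha)$ with $t_\alpha=0$.
\end{defi}

\begin{lemma}\label{lem zigzag}
Let $\mm$ be admissible, with $m_\alpha n_\alpha\geq4$ whenever
$t_{\bar\alpha}\equiv1$. Then all zigzags vanish in $\Lambda(m)$. Hence, for any
$\mathcal Z$,
\[
\Lambda(m)=P\big/\big(\alpha f(\alpha)-c_{\bar\alpha}A_{\bar\alpha}t_\alpha,\
c_\alpha B_\alpha-c_{\bar\alpha}B_{\bar\alpha}\mid\alpha\in Q_1\big).
\]
\end{lemma}

\begin{proof}
We show that each zigzag is a linear combination of longer paths which contain a
zigzag. By iteration it then lies in every power of $\rr$, so it is zero.

Replace the subpath $\alpha f(\alpha)$ of the zigzag by
$c_{\bar\alpha}(t_{\alpha,0}A_{\bar\alpha}+t_{\alpha,1}B_{\bar\alpha})$. The paths
which occur in this expression have length at least $3$. If the zigzag is
$g^{-1}(\alpha)\alpha f(\alpha)$, the resulting paths begin with a zigzag, since
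$\bar\alpha=f(g^{-1}(\alpha))$. Now let it be $\alpha f(\alpha)g(f(\alpha))$. If
$t_\alpha\equiv1$, then $A_{\bar\alpha}g(f(\alpha))$ ends in a zigzag by
\eqref{eq AB}, since $g(f(\alpha))\neq f^2(\alpha)=f^{-1}(\alpha)$. If
$t_{\alpha,1}\neq0$, then $g(f(\alpha))=g(\alpha)=\bar\alpha$, and
$B_{\bar\alpha}\bar\alpha$ is a scalar multiple of $B_\alpha\bar\alpha$. This path
has the same length and ends in a zigzag.
\end{proof}

The algebra $P$ has a basis consisting of the $g$-paths and the $f$-paths
$\alpha f(\alpha)\cdots$ of length at least $2$ with $t_\alpha\neq0$. Call a $g$-path
\emph{rigid} if it has length at least $2$, or is a single arrow $\alpha$ with
$t_\alpha=0$. The relations of $P$ give the following rule.
\begin{equation}\label{eq rule}
\text{If $p$ is rigid and $\beta\in Q_1$, then each of $p\beta$, $\beta p$ is a
$g$-path or is zero in $P$.}
\end{equation}
The cycle $B_\alpha(m)$ is rigid unless $m_\alpha n_\alpha=1$ and
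$t_{\bar\alpha}\equiv1$. Indeed, $n_\alpha=1$ forces
$f(\alpha)=\bar\alpha\neq\alpha$, and so $t_\alpha=t_{\bar\alpha,0}$.

\section{Lifts for generalised weighted surface algebras}\label{sec lifts}

Throughout this section we assume the hypotheses of Theorem~\ref{thm main}. Let
$S=\{\alpha\in Q_1\mid m^{(1)}_\alpha\neq m^{(2)}_\alpha\}$, which is a union of
$g$-orbits. Define a multiplicity function $\mm^0$ by
\[
m^0_\alpha=\begin{cases}
m^{(1)}_\alpha&\text{if $\alpha\notin S$,}\\
\lceil3/n_\alpha\rceil&\text{if $\alpha\in S$ and $t_{\bar\beta}\equiv1$ for some
$\beta$ in the $g$-orbit of $\alpha$,}\\
1&\text{otherwise.}
\end{cases}
\]
In this section $A_\alpha$ and $B_\alpha$ stand for $A_\alpha(m^0)$ and
$B_\alpha(m^0)$. We have $m^0_\alpha n_\alpha\geq3$ whenever
$t_{\bar\alpha}\equiv1$. Hence every $B_\alpha$ is rigid, and so is $A_{\bar\alpha}$
if $t_\alpha\equiv1$. A $g$-path starting with $\alpha$ is called \emph{long} or
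\emph{short} if it is longer or shorter than $B_\alpha$. Vertices count as short.

\begin{defi}[The common lift]\label{def gamma}
Put $C_\alpha=Xc_\alpha$ for $\alpha\in S$ and $C_\alpha=c_\alpha$ for
$\alpha\notin S$. Define
\[
\Gamma=P\sbb X/(\rho_\alpha,\omega_\alpha\mid\alpha\in Q_1),\qquad
\rho_\alpha=\alpha f(\alpha)-C_{\bar\alpha}A_{\bar\alpha}t_\alpha,\quad
\omega_\alpha=C_\alpha B_\alpha-C_{\bar\alpha}B_{\bar\alpha}.
\]
\end{defi}

\begin{lemma}\label{lem module}
Let $N$ be the annihilator of $X$ in $\Gamma$. Then $\Gamma/N$ is a free
$k\sbb X$-module of finite rank. A $k$-basis of $N$ is given by the long $g$-paths
with arrows in $S$, together with one element
$c_\alpha B_\alpha-c_{\bar\alpha}B_{\bar\alpha}$ for each pair
$\{\alpha,\bar\alpha\}\subseteq S$.
\end{lemma}

\begin{proof}
Let $I\subseteq P\sbb X$ be the ideal generated by the $\omega_\alpha$. By
\eqref{eq rule} we have $\omega_\alpha\alpha=C_\alpha B_\alpha\alpha$, and $I$ is the
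$k\sbb X$-span of the $\omega_\alpha$ and the elements $C_\alpha p$, where $p$ is a
long $g$-path starting with $\alpha$. In particular, the product of
$C_\alpha B_\alpha$ with an arrow, on either side, lies in $I$.

Put $\tau_\alpha=\alpha f(\alpha)f^2(\alpha)-t_{\alpha,0}C_\alpha B_\alpha$. For an
arrow $\beta$, equation \eqref{eq AB} and rule \eqref{eq rule} give, modulo $I$,
\[
\rho_\alpha\beta\equiv
\begin{cases}\tau_\alpha&\text{if }\beta=f^2(\alpha),\\0&\text{otherwise,}\end{cases}
\qquad
\beta\rho_\alpha\equiv
\begin{cases}\tau_\beta&\text{if }f(\beta)=\alpha,\\0&\text{otherwise.}\end{cases}
\]
Also $\tau_\alpha\beta\equiv\alpha f(\alpha)f^2(\alpha)\beta$ and
$\beta\tau_\alpha\equiv\beta\alpha f(\alpha)f^2(\alpha)$, and each of these is an
$f$-path or zero. The ideal defining $\Gamma$ is therefore $I+J$, where $J$ is the
$k\sbb X$-span of the $\rho_\alpha$, the $\tau_\alpha$ and the $f$-paths of length at
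least $4$.

Let $W\supseteq I$ be the $k\sbb X$-span of the $g$-paths. Modulo $W$, the non-zero
elements in the spanning set of $J$ are exactly the remaining basis paths of $P$,
each taken once. So $P\sbb X=W\oplus J$, and $\Gamma\cong W/I$ as $k\sbb X$-modules.
By the description of $I$, this is the direct product of the following factors:
\begin{enumerate}
\item $k\sbb X$, for each of the finitely many short $g$-paths;
\item $k\sbb X/(C_\alpha)$, for each long $g$-path starting with $\alpha$; this is
$k$ if $\alpha\in S$, and zero otherwise;
\item $(k\sbb XB_\alpha\oplus k\sbb XB_{\bar\alpha})/k\sbb X\omega_\alpha$, for each
pair $\{\alpha,\bar\alpha\}$; this is
$k\sbb X\oplus k\cdot(c_\alpha B_\alpha-c_{\bar\alpha}B_{\bar\alpha})$ if
$\alpha,\bar\alpha\in S$, and $k\sbb X$ otherwise.
\end{enumerate}
Both assertions follow.
\end{proof}

\begin{prop}\label{prop lift}
Let $\mm$ be one of $\mm^{(1)},\mm^{(2)}$. Put $d_\bullet=\mm-\mm^0$ and
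$z=\sum_{\alpha\in S}B_\alpha(d)$. Then $x=X-z$ is a parameter on $\Gamma$, and
$\Gamma/x\Gamma\cong\Lambda(m)$.
\end{prop}

\begin{proof}
Let $\alpha\in S$. Hypothesis (2) gives $d_\alpha\geq1$, and it gives
$d_\alpha\geq5-3=2$ if $n_\alpha=1$ and $t_{\bar\alpha}\equiv1$. Thus $B_\alpha(d)$ is
rigid. By \eqref{eq rule} we have in $P$
\[
z\beta=B_\beta(d)\beta=\beta B_{g(\beta)}(d)=\beta z\quad(\beta\in S),\qquad
z\beta=0=\beta z\quad(\beta\notin S).
\]
As a sum of cycles, $z$ also commutes with the vertices. So $z$ is central in $P$, and
it lengthens a $g$-path starting with $\alpha\in S$ by $d_\alpha n_\alpha$ arrows.

Substituting $z$ for $X$ identifies $P\sbb X/(x)$ with $P$. It sends
$C_\alpha B_\alpha$ to $c_\alpha B_\alpha(m)$ and
$C_{\bar\alpha}A_{\bar\alpha}t_\alpha$ to $c_{\bar\alpha}A_{\bar\alpha}(m)t_\alpha$. It
therefore turns $\rho_\alpha$ and $\omega_\alpha$ into the relations of
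Lemma~\ref{lem zigzag}, which proves $\Gamma/x\Gamma\cong\Lambda(m)$.

On $N$ the element $x$ acts as $-z$. It maps the basis elements of
Lemma~\ref{lem module} to non-zero combinations of pairwise disjoint sets of long
paths, and its image contains all but finitely many of the long paths. So $x$ is a
parameter on $N$. A high power of $z$ lies in $N$, so $z$ is nilpotent on the free
module $\Gamma/N$. The determinant of $X-z$ on this module is thus a power of $X$, and
$x$ is a parameter on $\Gamma/N$ as well.
\end{proof}

\begin{remark}\label{rem pullback}
Lemma~\ref{lem module} gives $N\cap X\Gamma=0$, so $\Gamma$ is a pullback of
$\Gamma/N$ and $\Gamma/X\Gamma$. For $S=Q_1$ this is the diagram of
\cite[Definition~5.4]{Eis}, taken with multiplicities $\mm^0$ and with all zigzags as
relations.
\end{remark}

\section{Bijections of silting complexes}

We now pass from orders to complexes. In the proof below, the lifting of differentials
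is Rickard's argument \cite{RicL}, and the successive approximations are a standard
device of silting theory \cite[\S2]{AI}.

\begin{prop}\label{prop silting}
Let $\Gamma$ be any $k\sbb X$-order, and denote reduction modulo $X$ by a bar. Then
$T\mapsto\bar T$ is a bijection between the isomorphism classes of pre-silting
complexes over $\Gamma$ and over $\bar\Gamma$. It restricts to a poset isomorphism
$\silt\Gamma=\tsilt\Gamma\to\silt\bar\Gamma$.
\end{prop}

\begin{proof}
For $T,U\in\mathcal K^b(\proj\Gamma)$, the sequence
$0\to U\xrightarrow{X}U\to\bar U\to0$ yields exact sequences
\[
0\longrightarrow\Hom(T,U[i])/X\Hom(T,U[i])\longrightarrow\Hom(\bar T,\bar U[i])
\longrightarrow\Hom(T,U[i+1])
\]
of finitely generated $k\sbb X$-modules. Using Nakayama's lemma we obtain:
\begin{enumerate}
\item[(a)] If $\Hom(\bar T,\bar U[i])=0$, then $\Hom(T,U[i])=0$.
\item[(b)] If $\Hom(T,U[i+1])=0$, then $\Hom(T,U[i])\to\Hom(\bar T,\bar U[i])$ is
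onto.
\end{enumerate}
In particular, $T\geq U$ if and only if $\bar T\geq\bar U$.

\emph{Injectivity.} If $\bar T\cong\bar U$ is pre-silting, then $T\geq U$, so by (b)
the isomorphism lifts to a map $T\to U$. Its cone reduces to zero, and is therefore
zero by (a), applied to its endomorphisms.

\emph{Surjectivity.} Given a pre-silting complex $Y$ over $\bar\Gamma$, lift its terms
to projective $\Gamma$-modules and its differential to a map $\partial$ of degree one.
Then $\partial^2=X^jh$ with $j\geq1$. The map $h$ commutes with $\partial$, so
$\bar h:Y\to Y[2]$ is a chain map. Hence
$\bar h=\bar\partial\bar s+\bar s\bar\partial$ for some $s$, and
$(\partial-X^js)^2\equiv0$ modulo $X^{j+1}$. These corrections converge to a
differential which lifts that of $Y$.

The bijection respects direct sums, and summands of pre-silting complexes are
pre-silting. So it matches indecomposable complexes, and hence basic ones.

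\emph{Generation.} Suppose that $\bar T$ is silting. Since $\bar\Gamma$ is built from
finitely many shifts of $\bar T$ by extensions and summands, there is an $n$ such that
$\Hom(\bar\Gamma,Y)=0$ whenever $\Hom(\bar T,Y[i])=0$ for all $i\geq-n$.

Consider maps $\Gamma\to V$ in $\mathcal K^b(\proj\Gamma)$ with cone in $\thick(T)$,
starting with the identity. Suppose $\Hom(T,V[i])=0$ for $i>j$, as is the case for
large $j$. Generators of $\Hom(T,V[j])$ define a map $T^{\oplus r}[-j]\to V$. As
$T\geq T$, its cone $V'$ satisfies $\Hom(T,V'[i])=0$ for $i\geq j$. Replacing $V$ by
$V'$ finitely many times, we reach $\Hom(T,V[i])=0$ for all $i\geq-n$. By (b) the same
holds for $\bar T$ and $\bar V$. Thus $\Hom(\bar\Gamma,\bar V)=0$, and
$\Hom(\Gamma,V)=0$ by (a). The cone of $\Gamma\to V$ is therefore $V\oplus\Gamma[1]$,
so $\Gamma\in\thick(T)$ and $T$ is silting.

Silting complexes are torsion-silting, so it remains to show that $\bar T$ is silting
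if $T$ is torsion-silting. Let $Y\in\mathcal D(\bar\Gamma)$ satisfy
$\Hom(\bar T,Y[i])=0$ for all $i$. By adjunction $H^*(Y)=H^*(Y)\rad(\Gamma)$. As
$\rad(\Gamma)$ acts nilpotently on $\bar\Gamma$-modules, $Y=0$. Thus $\bar T$ is a
compact generator of $\mathcal D(\bar\Gamma)$, and the thick closure of a compact
generator contains all compact objects (\cite{Nee}, see also
\cite[Proposition~4.2]{AI}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Take $\Gamma$ as in Definition~\ref{def gamma}. Proposition~\ref{prop lift} and
Lemma~\ref{lem order} provide $\iota_1$ and $\iota_2$. Now apply
Proposition~\ref{prop silting} to each of them.
\end{proof}

\section{Tilting bijections for Brauer graph algebras}\label{sec ribbon}

A Brauer graph is the same as a pair $(Q,f)$. Its vertices are the $g$-orbits, and each
pair $\{\alpha,\bar\alpha\}$ is an edge joining the orbits of $\alpha$ and
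$\bar\alpha$. The Brauer graph algebra is $\Lambda(m)$ with $\cc=1$ and $\tb=0$, and it
is symmetric. To allow multiplicities to change from or to $1$ we use the ribbon graph
order $\GammaTw=\widehat{kQ}/(\alpha f(\alpha)\mid\alpha\in Q_1)$, as in \cite{GneR}
and \cite[\S4]{Eis}.

\begin{lemma}\label{lem ribbon}
For any multiplicity function $\mm$ and any
$s_\bullet:Q_1/\langle g\rangle\to k^\times$, the element
$w=\sum_{\alpha\in Q_1}s_\alpha B_\alpha(m)$ is a parameter on $\GammaTw$.
\end{lemma}

\begin{proof}
The $g$-paths form a basis of $\GammaTw$, and
$w\beta=s_\beta B_\beta(m)\beta=\beta w$ for every arrow $\beta$. Multiplication by $w$
sends the basis elements to non-zero elements with disjoint supports, and its image
contains all $g$-paths of sufficiently large length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm bga}]
Case (3) is Theorem~\ref{thm main} with $\tb=0$. In cases (1) and (2) there are signs
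$s_\alpha=\pm1$, constant on $g$-orbits, with $s_{\bar\alpha}=-s_\alpha$ in $k$. Then
$\GammaTw/w\GammaTw=\Lambda(m)$ for every $\mm$. The claim follows from
Lemmas~\ref{lem ribbon} and~\ref{lem order} and Proposition~\ref{prop silting}.
\end{proof}

\section{Tilting bijections for blocks}

Blocks with three simple modules and defect group $Q_8$ have multiplicities too small
for hypothesis (2) of Theorem~\ref{thm main}. Substitution still works for them, once
the cycles are corrected by a multiple of $X^2$.

Let $Q$ have vertices $e_i$ for $i\in\Z/3\Z$, and arrows $\alpha_i:i\to i+1$ and
$\beta_i:i\to i-1$. Let $f(\alpha_i)=\alpha_{i+1}$, $f(\beta_i)=\beta_{i-1}$ and
$\tb=1$. The $g$-orbits are $O_i=\{\alpha_i,\beta_{i+1}\}$, and we write $m_i,c_i$ for
the values of $\mm,\cc$ on $O_i$. For $\cc=1$ and all $m_i\geq2$, the algebra
$\Lambda(m)$ is Erdmann's $\mathcal Q(3K)^{m_1,m_2,m_3}$. In characteristic two and for
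constant $\cc$, the next result is \cite[Proposition~6.7]{Eis}. The representation
$\theta$ in its proof is taken from \cite[Proposition~3.5]{Eis}.

\begin{prop}\label{prop q3k}
Put $a=\sum_i\alpha_i$, $b=\sum_i\beta_i$ and
$\Gamma=\widehat{kQ}\sbb X/(a^2-Xb,\ b^2-Xa)$. For all $m_1,m_2,m_3\geq2$ there is a
parameter $x$ on $\Gamma$ with $\Gamma/x\Gamma\cong\Lambda(m)$.
\end{prop}

\begin{proof}
In $\Gamma$ we have $Xab=a^3=Xba$, as well as $a^2b=ba^2=X^2a$ and $ab^2=b^2a=X^2b$.
Put
\[
z_i=e_iab+e_{i+1}ba,\qquad y_i=z_i-X^2(e_i+e_{i+1}),\qquad
x=X-\sum_ic_iy_i^{m_i-1}.
\]
The identities above show that $y_i\gamma=\gamma y_i=0$ for arrows
$\gamma\notin O_i$, and that
\begin{equation}\label{eq y}
y_i\gamma=\gamma y_i=\gamma g(\gamma)\gamma-X^2\gamma,\qquad Xy_i\gamma=0
\qquad\text{for }\gamma\in O_i.
\end{equation}
So the $y_i$ and $x$ are central.

By Lemma~\ref{lem ribbon}, $x$ is a parameter on $\Gamma/X\Gamma=\GammaTw$. Since
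$Xab=Xba$, the relations show that $X\Gamma$ is spanned over $k\sbb X$ by the twelve
elements $Xe_i$, $Xe_ia$, $Xe_ib$, $Xe_iab$. Consider the homomorphism
\[
\theta:\Gamma\to k\sbb X^3\times M_3(k\sbb X),\qquad
e_i\mapsto(E_i,E_{ii}),\quad(\gamma:i\to j)\mapsto(0,XE_{ij}),
\]
where $E_i$ and $E_{ij}$ are the standard basis elements. The twelve images are
linearly independent, so $X\Gamma$ is free and $\theta$ is injective on it. Each
$\theta(y_i)$ is divisible by $X^2$, so $\theta(x)$ is $X$ times a unit. Hence $x$ acts
on $X\Gamma\cong k\sbb X^{12}$ by an injective $k\sbb X$-linear map. It is thus a
parameter on $X\Gamma$, and so on $\Gamma$.

In $\Gamma/x\Gamma$ we have $X\gamma=c_iy_i^{m_i-1}\gamma$ for $\gamma\in O_i$. By
\eqref{eq y} this gives first $X^2\gamma=0$ and then $X\gamma=c_\gamma A_\gamma(m)$.
The equations $a^2=Xb$, $b^2=Xa$ and $Xab=Xba$ now become the relations of
$\Lambda(m)$, where we may take $\mathcal Z=\emptyset$ by Lemma~\ref{lem zigzag}. We
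obtain a homomorphism $\Lambda(m)\to\Gamma/x\Gamma$. It is onto because $X\in\rr^2$ in
the target.

To construct a left inverse, put $z=\sum_ic_iz_i^{m_i-1}\in\Lambda(m)$. By
Lemma~\ref{lem zigzag} and \eqref{eq rule}, $z$ is central and
$z\gamma=c_\gamma A_\gamma(m)$ for every arrow $\gamma$. The element $z^2$ annihilates
all arrows, because $4m_i-3>2m_i$ and
$c_\gamma B_\gamma(m)\gamma=c_{\bar\gamma}B_{\bar\gamma}(m)\gamma=0$. Hence
\[
\xi=z-z^2\sum_{i:\,m_i=2}c_i(e_i+e_{i+1})
\]
is central, with $\xi\gamma=z\gamma$ and $\xi^2=z^2$. So there is a homomorphism
$\Gamma\to\Lambda(m)$ which fixes vertices and arrows and sends $X$ to $\xi$. It sends
$y_i$ to $z_i-z^2(e_i+e_{i+1})$, and $y_i^j$ to $z_i^j$ for $j\geq2$. It therefore
sends $x$ to zero and induces the required left inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm blocks}]
The assertion is invariant under derived equivalence. If $l=1$, we may assume that the
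algebras are local. A minimal complex $T$ whose extreme non-zero terms lie in degrees
$r<s$ then admits a non-radical map $T^r\to T^s$, and this gives a non-zero morphism
$T\to T[s-r]$. So over either algebra the pre-tilting complexes are the shifts of free
modules, and the claim follows.

For $l>1$ we use the same classification results as \cite{Eis}. Up to derived
equivalence they say the following.
\begin{enumerate}
\item A block of cyclic defect is a Brauer graph algebra whose graph is a star with $l$
edges (see \cite[\S4]{RicS}).
\item A block of dihedral defect has $p=2$ and $l\leq3$. It is a Brauer graph algebra
whose graph is a triangle if $l=3$, and a loop with one further edge attached if $l=2$
(\cite{Holm}, together with \cite{EisP} for $l=2$).
\item A block with quaternion defect group of order $2^n$ has $l\leq3$, and for $l=3$
it is $\mathcal Q(3K)^{2,2,2^{n-2}}$ \cite{Holm}.
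\end{enumerate}
Theorem~\ref{thm bga} covers the first two cases. The third follows from
Proposition~\ref{prop q3k}, Lemma~\ref{lem order} and Proposition~\ref{prop silting}.
\end{proof}

\end{document}
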